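\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{fact}{Fact}
\newcommand{\hset}{\mathcal H}
\newcommand{\lset}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\renewcommand{\mid}{\,|\,}

\begin{document}

\title{A Short Proof that Polar Codes Achieve Marton's Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mondelli, Hassani, Sason, and Urbanke showed that polar codes achieve
Marton's region, with common and private messages, on every $2$-user
discrete memoryless broadcast channel. We give a short and complete proof
of their theorem, with the same complexity and the same decay of the error
probability. It uses one scheme for all rate triples, and it allows
auxiliary random variables on arbitrary finite alphabets.

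The earlier proof is organized around the alignment of polarized index
sets. In the present one, no two such sets are ever compared. The encoder
turns data into sequences with the desired joint distribution, computes
their polar syndromes, and treats these syndromes as data to be sent later.
Marton's inequalities then say that the messages and the syndromes fit into
the available space.
\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Ari09} reach the symmetric capacity of
binary-input memoryless channels. At block length $n$ they need
$\Theta(n\log n)$ operations, and their error probability is
$O(2^{-n^\beta})$ for all $\beta<1/2$ \cite{ArT09}. The same transform
handles lossless compression with side information \cite{Ar10}, lossy
compression \cite{KoU10}, and asymmetric channels \cite{HY13}.

For the discrete memoryless broadcast channel (DM-BC), Goela, Abbe, and
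Gastpar \cite{GAG15} gave polar versions of superposition coding and of
binning, under degradedness assumptions that force certain index sets to be
nested. Mondelli, Hassani, Sason, and Urbanke \cite{MHSU15} removed these
assumptions with the chaining method of \cite{HU13}. Their main result,
\cite[Theorem~9]{MHSU15}, is that polar codes achieve Marton's region
\cite{M79} in the form with a common message due to Gelfand and Pinsker
\cite{GP80}, called the MGP region. Their argument reduces the region to
corner points by a case analysis, builds one scheme for superposition and
another for binning, and then outlines a combination in which three chains
link intersections and differences of polarized sets.

Later work has kept alignment as a basic step. Chou and Bloch \cite{CB16}
model their polar codes for confidential broadcasting on random binning
proofs \cite{YAG14}, and they chain blocks to realign the indices. Runge and
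Kramer \cite{RK24} reach the binning region without time-sharing, and they
appeal to degradedness or chaining for their polar codes. In a different
direction, Ghaddar, Ganguly, Wang, and Kim \cite{GGWK22} assemble many
network codes, including codes for Marton coding, from point-to-point codes
for symmetric channels.

In this paper we prove the theorem of \cite{MHSU15} without aligning any
indices. Polarization provides a \emph{shaper}, which writes data into a
nearly i.i.d.\ sequence, and a \emph{compressor}, whose output (the
syndrome) lets a receiver recover that sequence from a noisy observation.
We keep the two apart. The encoder does not try to give the syndromes
prescribed values. It computes them afterwards and sends them, as ordinary
data, in the next group of blocks. Hence only the \emph{sizes} of the
polarized sets matter, and all that has to be checked is that some bit
strings fit into others. There are no corner points and no separate schemes
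for superposition, binning, or the common message.

The devices that we combine are known. The shaper is the randomized rounding
of \cite{KoU10,HY13}, applied in layers as in the code of \cite{GAG15} for
deterministic broadcast channels. Sending the redundancy of one block in the
next is the bootstrap scheme of B\"ocherer and Mathar \cite{BM11}, developed
for asymmetric channels in \cite{MHU18}; block-Markov constructions also
appear in \cite{GGWK22}. The sums of syndromes in \eqref{eq:help} are those
of Ye and Barg \cite{YB14}, who adapted \cite{HU13} to source coding with
several decoders. Our contribution is the observation that these devices
give the entire MGP region through the short count in
Proposition~\ref{prop:entropy}. From the literature we use only the source
polarization theorem and the complexity of successive cancellation, both
stated in Section~\ref{sec:primitives}.

Section~\ref{sec:regions} recalls the region and rewrites it in terms of
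entropies. Section~\ref{sec:primitives} derives the polar primitives.
Section~\ref{sec:main} states and proves the theorem, and
Section~\ref{sec:conclusions} comments on what the simplification costs.

\section{Achievable Rate Regions}\label{sec:regions}

\subsection{Information-Theoretic Regions}

Fix a DM-BC $p_{Y_1,Y_2\mid X}$, auxiliary random variables
$(V,V_1,V_2)$ on finite alphabets, and a function $\phi$ with
$X=\phi(V,V_1,V_2)$. There are three independent uniform messages, of rates
$R_0,R_1,R_2\ge0$, and receiver $l$ wants messages $0$ and $l$. Throughout,
$l\in\{1,2\}$ and $r\in\{0,1,2\}$. Consider the constraints
\begin{subequations}\label{eq:region}
\begin{align}
R_0+R_l&<I(V,V_l;Y_l),\qquad l\in\{1,2\},\label{eq:ra}\\
R_0+R_1+R_2&<I(V,V_1;Y_1)+I(V_2;Y_2\mid V)-I(V_1;V_2\mid V),\label{eq:rb}\\
R_0+R_1+R_2&<I(V,V_2;Y_2)+I(V_1;Y_1\mid V)-I(V_1;V_2\mid V),\label{eq:rc}\\
2R_0+R_1+R_2&<I(V,V_1;Y_1)+I(V,V_2;Y_2)-I(V_1;V_2\mid V).\label{eq:rd}
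\end{align}
\end{subequations}
This is the form of Marton's region given by Liang and Kramer \cite{LK07};
see also \cite[Theorem~8.4]{EK11}.

The MGP region of \cite{MHSU15} consists of \eqref{eq:ra}--\eqref{eq:rc}
together with $R_0<\min_l I(V;Y_l)$. Adding $R_0\le I(V;Y_2)$ to
\eqref{eq:rb} gives \eqref{eq:rd}. Therefore \eqref{eq:region} contains the
MGP region, and also Marton's private-message region, which is
\eqref{eq:ra}--\eqref{eq:rc} with $R_0=0$. The latter contains the binning
region (take $V$ constant) and the superposition region (take $V_1=X$ and
$V_2$ constant).

\subsection{Description in Terms of Entropies}

In our scheme the sequences $V$, $V_1$, $V_2$ act as three noiseless links,
of which receiver $l$ sees links $0$ and $l$. The numbers $c_r$ below are
their capacities, and the numbers $a_r$ are the loads, that is, messages
plus syndromes.

\begin{proposition}[Loads and Capacities]\label{prop:entropy}
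Let $(R_0,R_1,R_2)$ satisfy \eqref{eq:region}, and set
\[
s=\min_l H(V\mid Y_l),\qquad a_0=R_0+s,\qquad
a_l=R_l+H(V,V_l\mid Y_l)-s .
\]
Then there is $\theta\in[0,1]$ such that the numbers $c_0=H(V)$ and
\begin{align*}
c_1&=\theta H(V_1\mid V)+(1-\theta)H(V_1\mid V,V_2),\\
c_2&=\theta H(V_2\mid V,V_1)+(1-\theta)H(V_2\mid V)
\end{align*}
satisfy
\begin{equation}\label{eq:fit}
a_0+a_l<c_0+c_l\quad(l=1,2),\qquad a_0+a_1+a_2<c_0+c_1+c_2 .
\end{equation}
\end{proposition}

\begin{proof}
Expanding the mutual informations in \eqref{eq:region} gives
\begin{align}
a_0+a_l&<H(V,V_l),\label{eq:e1}\\
a_0+a_1+a_2&<H(V,V_1,V_2),\label{eq:e2}\\
2a_0+a_1+a_2&<H(V)+H(V,V_1,V_2).\label{eq:e3}
\end{align}
Here \eqref{eq:e1} is \eqref{eq:ra}, and \eqref{eq:e3} is \eqref{eq:rd}.
Inequality \eqref{eq:e2} is \eqref{eq:rb} if $s=H(V\mid Y_2)$, and it is
\eqref{eq:rc} if $s=H(V\mid Y_1)$.

For every $\theta$ we have $c_0+c_1+c_2=H(V,V_1,V_2)$, so \eqref{eq:e2} is
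the last inequality of \eqref{eq:fit}. The other two read
\[
a_0+a_1-H(V)<c_1<H(V,V_1,V_2)-a_0-a_2 .
\]
This open interval is nonempty by \eqref{eq:e3}. By \eqref{eq:e1}, its left
end is below $H(V_1\mid V)$ and its right end is above $H(V_1\mid V,V_2)$.
Hence it meets $[H(V_1\mid V,V_2),H(V_1\mid V)]$, which is the range of
$c_1$.
\end{proof}

Inequalities of the form \eqref{eq:fit} are all that three such links
require.

\begin{proposition}[Packing]\label{prop:pack}
Let $K_r$ and $C_r$ be nonnegative integers with
\begin{equation}\label{eq:pack}
K_0+K_l\le C_0+C_l\quad(l=1,2),\qquad K_0+K_1+K_2\le C_0+C_1+C_2 .
\end{equation}
Then bit strings $z_r$ of lengths $K_r$ can be copied into strings $w_r$ of
lengths $C_r$, by a rule depending only on the lengths, so that $(z_0,z_l)$
can be read from $(w_0,w_l)$ for $l=1,2$.
\end{proposition}

\begin{proof}
If $K_0\ge C_0$, fill $w_0$ with the beginning of $z_0$, and write the rest
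of $z_0$, followed by $z_l$, into $w_l$. If $K_0<C_0$, write as much of
$z_l$ as fits into $w_l$, and put $z_0$ and the two leftovers into $w_0$.
This takes $K_0+(K_1-C_1)^++(K_2-C_2)^+$ bits, which is at most $C_0$
whatever the signs of $K_l-C_l$. Unused positions are set to zero.
\end{proof}

\section{Polar Coding Primitives}\label{sec:primitives}

\emph{Notation:} The length $n$ is a power of $2$, and
$G_n=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes\log_2n}$,
which is its own inverse over $\mathbb F_2$. A sequence is
\emph{negligible} if it is $O(2^{-n^\beta})$ for every $\beta\in(0,1/2)$.
This property survives square roots, finite sums, and multiplication by
powers of $n$. As usual for polar codes, complexity counts arithmetic
operations and comparisons on real numbers, with the description of the code
given in advance.

Let $A=(A_1,\dots,A_q)$ take values in $\{0,1\}^q$, let $B$ be discrete, and
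let $(A^{1:n},B^{1:n})$ be $n$ independent copies of $(A,B)$. The
\emph{transform} of $A^{1:n}$ is the string of $qn$ bits
\[
U^{1:qn}=(A_1^{1:n}G_n,\dots,A_q^{1:n}G_n),
\]
which is a one-to-one function of $A^{1:n}$. Set
\[
\pi_i=\mathbb P(U^i=1\mid U^{1:i-1},B^{1:n}),\qquad
Z_i=2\,\E\sqrt{\pi_i(1-\pi_i)},
\]
where $\pi_i$ may take any value in $[0,1]$ on conditions of probability
zero. Given a threshold $\delta_n$, define
\[
\hset=\{i\colon Z_i\ge1-\delta_n\},\qquad \lset=\{i\colon Z_i\le\delta_n\}.
\]

\begin{fact}[Source Polarization \cite{Ari09,ArT09,Ar10,HY13}]
Let $q=1$ and $\delta_n=2^{-n^\beta}$ with $\beta\in(0,1/2)$. Then
\begin{equation}\label{eq:sizes}
|\hset|=nH(A\mid B)+o(n),\qquad |\lset^{\rm c}|=nH(A\mid B)+o(n).
\end{equation}
The transform, and a successive pass that evaluates each $\pi_i$ from
$B^{1:n}$ and the bits chosen before step $i$, both cost $\Theta(n\log n)$.
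\end{fact}

The limits appear in this form in \cite[(38), (39)]{HY13}. The Fact extends
to every fixed $q$: the $\nu$-th group of $n$ indices is the binary case for
$A_\nu$ with side information $(B,A_1,\dots,A_{\nu-1})$, and the entropies
add up by the chain rule. Moreover, \eqref{eq:sizes} remains true if $\beta$
increases to $1/2$ slowly enough with $n$. We therefore fix one negligible
sequence $\delta_n$ for which \eqref{eq:sizes} holds for each of the
finitely many pairs $(A,B)$ used below.

\subsection{Lossless Compression}\label{subsec:compress}

{\bf Encoding.} The \emph{syndrome} of $A^{1:n}$ for side information $B$ is
$(U^i)_{i\in\lset^{\rm c}}$. It has $nH(A\mid B)+o(n)$ bits, and it is
computed without $B^{1:n}$.

{\bf Decoding.} Given the syndrome and $B^{1:n}$, the \emph{decompressor}
goes through the indices in order. It copies $U^i$ if $i\notin\lset$, and it
guesses $\ind{\pi_i>1/2}$ if $i\in\lset$. Then it inverts the transform.

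{\bf Performance.} The first wrong guess is made from a correct past, so
the error probability is at most
\begin{equation}\label{eq:compress}
\sum_{i\in\lset}\E\min(\pi_i,1-\pi_i)\le\sum_{i\in\lset}Z_i\le qn\delta_n .
\end{equation}

\subsection{Shaping}\label{subsec:shape}

{\bf Encoding.} The \emph{shaper} for $A$ given $B$ receives $B^{1:n}$, a
data word $w=(w^i)_{i\in\hset}$ of $nH(A\mid B)+o(n)$ bits, and a \emph{key}
$\omega$ of $qn$ independent uniform numbers in $[0,1]$. It sets, in order,
\begin{equation}\label{eq:shaper}
u^i=\begin{cases}
w^i\oplus\ind{\omega^i<1/2},& i\in\hset,\\
\ind{\omega^i<\pi_i},& i\notin\hset,
\end{cases}
\end{equation}
with $\pi_i$ evaluated at $(u^{1:i-1},B^{1:n})$. Its output $\tilde A^{1:n}$
is the inverse transform of $u^{1:qn}$.

{\bf Decoding.} From $\tilde A^{1:n}$ and the key, one recovers $w$ exactly
by applying the transform. This does not require $B^{1:n}$.

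{\bf Performance.} Let $B^{1:n}$ be i.i.d.\ and independent of the key. We
claim that, for every fixed $w$, the total variation distance between the
laws of the two pairs satisfies
\begin{equation}\label{eq:tv}
d_{\rm TV}\bigl((\tilde A^{1:n},B^{1:n}),(A^{1:n},B^{1:n})\bigr)
\le qn\sqrt{\delta_n}.
\end{equation}
For $i\in\hset$, the bit $u^i$ is uniform and independent of
$(u^{1:i-1},B^{1:n})$, whatever $w$ is. So we may take $w=0$. Using the same
key, run also the procedure that applies the second rule of
\eqref{eq:shaper} at every index. It generates exactly the law of
$(A^{1:n},B^{1:n})$. The two runs can first differ at $i$ only if
$i\in\hset$ and $\omega^i$ lies between $1/2$ and the value of $\pi_i$ in
the exact run. By Jensen's inequality, this has probability
\[
\E\bigl|\pi_i-\tfrac12\bigr|
\le\tfrac12\sqrt{1-\E[4\pi_i(1-\pi_i)]}
\le\tfrac12\sqrt{1-Z_i^2}\le\sqrt{\delta_n}.
\]
Summing over $i$ proves \eqref{eq:tv}.

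\subsection{Transmission at a Positive Rate}\label{subsec:p2p}

Suppose that two inputs of a memoryless channel have different output
distributions. Label them $0$ and $1$, let $A$ be uniform on them, and let
$B$ be the output. Then $I(A;B)>0$, so there is $\rho>0$ with
$|\lset|\ge\rho n$ for all large $n$. Take a key of $n$ uniform bits, add a
data word to its positions in $\lset$, and send the inverse transform of the
result. For every data word, the channel input is i.i.d.\ uniform and its
syndrome is part of the key. By \eqref{eq:compress}, a receiver who knows
the key obtains the data with error probability at most $n\delta_n$. This is
the code of \cite{Ari09}, with scrambled data.

\section{Polar Codes for Marton's Region}\label{sec:main}

By Section~\ref{sec:regions}, the next statement contains
\cite[Theorem~9]{MHSU15} and its companions \cite[Theorems~6--8]{MHSU15},
all of which assume binary auxiliary random variables.

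\begin{theorem}[Polar Codes for Marton's Region]\label{th:main}
Let $p_{Y_1,Y_2\mid X}$ be a DM-BC, let $(V,V_1,V_2)$ have any joint
distribution on finite alphabets, and let $X=\phi(V,V_1,V_2)$. For every
nonnegative triple $(R_0,R_1,R_2)$ satisfying \eqref{eq:region}, there is a
sequence of deterministic polar codes, of lengths $N\to\infty$ and rates at
least $(R_0,R_1,R_2)$, whose encoding and decoding complexity is
$\Theta(N\log N)$ and whose average block error probability is
$O(2^{-N^\beta})$ for every $\beta\in(0,1/2)$.
\end{theorem}

The rest of this section is the proof.

{\bf Problem Statement.} Fix the rate triple, and take $s$, $\theta$, $a_r$,
and $c_r$ from Proposition~\ref{prop:entropy}. Embed the three auxiliary
alphabets in $\{0,1\}^q$ and extend $\phi$ arbitrarily. Each use of a
primitive has its own independent key, known to all terminals. The keys are
fixed at the end.

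{\bf Design of the Scheme.} A \emph{block} is $n$ channel uses and a
\emph{frame} is $k$ blocks. The code consists of $k$ frames followed by a
short \emph{tail}. The integer $k$ will not depend on $n$.

\emph{1) Shaping a frame.} In each of the first $\lfloor\theta k\rfloor$
blocks, shape $V$ (with constant side information), then $V_1$ given $V$,
then $V_2$ given $(V,V_1)$. In the other blocks, exchange the roles of $V_1$
and $V_2$. The channel input is obtained by applying $\phi$ symbol by
symbol. Let $w_0$, $w_1$, $w_2$ be the concatenations, over the frame, of
the data words given to the shapers for $V$, $V_1$, $V_2$, and let $C_r$ be
the length of $w_r$. Anyone who knows the $V$- and $V_l$-sequences of the
frame can read $(w_0,w_l)$.

\emph{2) Help strings of a frame.} In block $j$, let $\sigma_{l,j}$ be the
syndrome of the $V$-sequence for side information $Y_l$. Let $\tau_{l,j}$ be
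the syndrome of the $V_l$-sequence for side information $(V,Y_l)$. Split
$\sigma_{l,j}=(\sigma'_{l,j},\sigma''_{l,j})$ so that $\sigma'_{l,j}$ is as
long as the shorter of $\sigma_{1,j}$ and $\sigma_{2,j}$, namely $ns+o(n)$
bits. Define
\begin{equation}\label{eq:help}
\begin{split}
h_0&=\bigl(\sigma'_{1,1},\ \sigma'_{2,1}\oplus\sigma'_{1,2},\ \dots,\
\sigma'_{2,k-1}\oplus\sigma'_{1,k},\ \sigma'_{2,k}\bigr),\\
h_l&=\bigl(\sigma''_{l,j},\tau_{l,j}\bigr)_{1\le j\le k}.
\end{split}
\end{equation}
By \eqref{eq:sizes}, their lengths are
\[
|h_0|=(k+1)ns+o(n),\qquad |h_l|=kn\bigl(H(V,V_l\mid Y_l)-s\bigr)+o(n).
\]
Since a syndrome has at most $qn$ bits, we also have $|h_0|+|h_l|\le3kqn$.

\emph{3) The tail.} By \eqref{eq:ra}, $I(V,V_l;Y_l)>0$, so some two inputs
give different distributions of $Y_l$. Thus Section~\ref{subsec:p2p} applies
to both receivers, with a common $\rho>0$. Put $t=\lceil3q/\rho\rceil$,
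which does not depend on $k$. Then $tk$ blocks suffice to carry $(h_0,h_l)$
to receiver $l$. The tail has $tk$ such blocks for each receiver, so the
total length is
\[
N=k(k+2t)n .
\]

\emph{4) Choice of $k$.} Split message $r$ into $k$ pieces
$m_r(1),\dots,m_r(k)$ of $\lceil(k+2t)nR_r\rceil$ bits each, so that its
rate is at least $R_r$. Let $K_r$ be the length of one piece plus $|h_r|$.
From the lengths above and \eqref{eq:sizes},
\[
\lim_{n\to\infty}\frac{K_r}{kn}=a_r+O(1/k),\qquad
\lim_{n\to\infty}\frac{C_r}{kn}=c_r+O(1/k).
\]
The inequalities \eqref{eq:fit} are strict. Hence we can fix $k$ such that
\eqref{eq:pack} holds for all large $n$.

{\bf Encoding.} Let $h_r(0)$ be the zero string of length $|h_r|$. For
$f=1,\dots,k$:
\begin{itemize}
\item Pack the three strings $z_r=(m_r(f),h_r(f-1))$ into $(w_0,w_1,w_2)$ by
Proposition~\ref{prop:pack}.
\item Shape frame $f$ from $(w_0,w_1,w_2)$ and transmit it.
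\item Compute its help strings $h_0(f)$, $h_1(f)$, $h_2(f)$.
\end{itemize}
Finally, send $(h_0(k),h_l(k))$ to receiver $l$ in the tail.

{\bf Decoding.} Receiver $l$ decodes $(h_0(k),h_l(k))$ from the tail. Then,
for $f=k,\dots,1$, it processes frame $f$ with the help of
$(h_0(f),h_l(f))$:
\begin{itemize}
\item It decompresses the $V$-sequences. Receiver $1$ starts from block $1$,
since $\sigma'_{1,1}$ is the first entry of $h_0$. Having recovered block
$j<k$, it computes $\sigma'_{2,j}$ and extracts $\sigma'_{1,j+1}$ from
\eqref{eq:help}. Receiver $2$ starts from block $k$ and moves in the
opposite direction. The parts $\sigma''_{l,j}$ are in $h_l$.
\item It decompresses the $V_l$-sequences from the syndromes $\tau_{l,j}$.
\item It reads $(w_0,w_l)$ and unpacks $(z_0,z_l)$. This gives $m_0(f)$,
$m_l(f)$, and the help $(h_0(f-1),h_l(f-1))$ for the next step.
\end{itemize}
Each terminal performs a bounded number of transforms and successive passes,
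so its complexity is $\Theta(N\log N)$.

{\bf Performance.} Four decompressors act on each block of a frame, two at
each receiver. Call the block \emph{bad} if one of them errs when given the
true syndrome and the true side information. This event depends only on the
sequences $(V,V_1,V_2,Y_1,Y_2)$ of that block. If no block is bad and the
tail is decoded correctly, then, by induction along the decoding order,
every decompressor receives the true inputs and both receivers are correct.

If the sequences of a block were i.i.d., it would be bad with probability at
most $4qn\delta_n$, by \eqref{eq:compress}. Now fix the messages. The data
words of frame $f$ are functions of the keys of earlier frames, so they are
independent of the keys of frame $f$. Condition on these words. Passing two
distributions through the same shaper, or through the channel, does not
increase their distance. Hence three applications of \eqref{eq:tv} and the
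triangle inequality show that the sequences of each block are within
$3qn\sqrt{\delta_n}$ of i.i.d. A block is therefore bad with probability at
most $7qn\sqrt{\delta_n}$. In the same way, the data in the tail are
independent of its keys, so Section~\ref{subsec:p2p} applies to each of its
blocks. The union bound gives
\[
P_{\rm e}\le7k^2qn\sqrt{\delta_n}+2tkn\delta_n .
\]
This holds on average over the keys and the messages. Some value of the keys
does at least as well, and we make it part of the code. The bound is
negligible and $N/n$ is constant, so $P_{\rm e}=O(2^{-N^\beta})$ for every
$\beta\in(0,1/2)$. This proves Theorem~\ref{th:main}.\hfill$\blacksquare$

\section{Conclusions}\label{sec:conclusions}

Once syndromes are sent as data, the achievability of Marton's region with
polar codes follows from the sizes of the polarized sets and an entropy
count. The same argument covers non-binary auxiliary random variables and
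accounts for the deviation of the encoder from the i.i.d.\ distribution.

There is a cost in the constants. For a rate loss of order $1/k$, the scheme
uses on the order of $k^2$ polar blocks, where \cite{MHSU15} uses $k$. Also,
the keys, which consist of $O(N)$ numbers, are chosen by averaging rather
than explicitly. Neither point affects the asymptotic statement.

Huang, Liu, and Liu \cite{HLL26} recently showed that Marton's region can be
strictly smaller than the capacity region, by exhibiting a channel whose
two-letter extension does better. Since Theorem~\ref{th:main} allows
arbitrary finite alphabets, it applies to that extension as well.

\end{document}
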